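\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Polyhedrality of the Chv\'atal--Gomory closure \\
  of a compact convex set by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dadush, Dey and Vielma proved that the Chv\'atal--Gomory closure of a
compact convex set is a rational polytope, defined by finitely many
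cuts. We give a simpler proof. The cuts are the integer points of an
open convex set containing the origin, and a short induction shows that
the integer points of any such set generate a polyhedral cone. The only
number theory needed is Dirichlet's approximation theorem.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The cutting planes of \citet{Gomory} and \citet{Chvatal} arise by
rounding. Let \(K \subseteq \R^n\) be a compact convex set. If
\(c \in \Z^n\) and \(cx \leq \delta\) holds on \(K\), then
\(cx \leq \floor{\delta}\) is called a \emph{Chv\'atal--Gomory cut}, or
\emph{CG cut}, of \(K\). Together these cuts define the
\emph{CG closure}
\[
  K' \coloneqq \set{x \in \R^n \mid x \text{ satisfies every CG cut of } K}.
\]
There are infinitely many cuts, and one would like to know that finitely
many suffice. \citet{Schrijver80} proved this for rational polyhedra and
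asked about irrational polytopes. His question was settled by
\citet{DS} and, independently, by \citet{DDV}, who treated all compact
convex sets. \citet{BP} found a much shorter proof of the general
result. Like \citet{DDV}, they lift cuts from faces, describe \(K'\) on
the relative boundary of \(K\) by induction, and then deal separately
with the relative interior. A different proof, which extends to certain
unbounded sets, is due to \citet{Zhu}. It uses Dickson's lemma and an
analysis of the extreme rays of the closed cone generated by the cuts.

\subsection*{Contribution}

We give a self-contained proof of the theorem of \citet{DDV} that takes
place entirely in the space of inequalities. It needs neither faces of
\(K\) nor rational subspaces, does not distinguish between the boundary
and the interior of \(K\), and uses neither the Kronecker--Weyl theorem
nor Dickson's lemma. There are three steps.

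\begin{enumerate}
\item \emph{Openness:} For integral \((c,b)\), the inequality
  \(cx \leq b\) is a CG cut exactly when \(cx < b+1\) on \(K\). Hence
  the cuts form the set \(G \cap C\), where \(G = \Z^{n+1}\) and \(C\)
  is an open convex set containing \(0\). Nothing else about \(K\) is
  used. See the proof of Theorem~\ref{thm:main}.

\item \emph{Projection:} Forming the cone generated by \(G \cap C\)
  commutes with projecting along a recession direction of \(C\). See
  Lemma~\ref{lem:projection}.

\item \emph{Finiteness:} An infinite sequence of ever new generators has
  a limit point or a limit direction. A limit point is ruled out by
  taking differences, and a limit direction by projecting along it. See
  Lemma~\ref{lem:cone}.
\end{enumerate}

A projection of \(\Z^{n+1}\) need not be a lattice. We therefore allow
\(G\) to be any countable group of vectors, and this is what makes
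rational and irrational directions behave alike.

Several ingredients come from earlier work.
Lemma~\ref{lem:projection} is a form of the homogeneity lemma of
\citet{BP}, see Remark~\ref{rem:faces}. Its main idea, averaging integer
vectors near a ray so that their errors cancel, appears there and in
\citet{DDV}. Both papers obtain the vectors from Kronecker's theorem; we
observe that Dirichlet's theorem, which \citet{DDV} use for lifting, is
enough. The last paragraph of the proof of Lemma~\ref{lem:cone} is dual
to the stability of faces of a polyhedron used by \citet{BP}, and the
cone generated by the cuts is also the central object of \citet{Zhu}.

The closest relatives of Lemma~\ref{lem:cone} that we know of are
results on local polyhedrality of convex hulls of lattice points:
\citet{Moussafir} treats unbounded polyhedra under additional
assumptions, and \citet[Theorem~2.2]{Looijenga} treats nondegenerate
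open convex cones. For full-dimensional \(K\), our set \(C\) is an
integral translate of such a cone, so that case of
Theorem~\ref{thm:main} can also be deduced from Looijenga's theorem. We
have not seen this connection in the literature, and we use none of
these results.

\section{Preliminaries}
\label{sec:preliminaries}

For \(X \subseteq \R^d\), we write \(\lin X\), \(\conv X\) and
\(\cone X\) for the sets of finite linear, convex and nonnegative
combinations of elements of \(X\). A cone is \emph{finitely generated}
if it equals \(\cone Y\) for a finite set \(Y\). If \(\cone X\) is
finitely generated, then \(Y\) can be chosen inside \(X\), since each
generator is a combination of finitely many elements of \(X\). Subgroups
of \(\R^d\) are additive and need not be discrete. We use three textbook
facts.

\begin{description}
\item[Dirichlet's theorem.] For \(\alpha_1, \dots, \alpha_k \in \R\) and
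  \(\eta > 0\), there are arbitrarily large integers \(s\) such that
  every \(s\alpha_i\) is within \(\eta\) of an integer. (For any
  positive integer \(N\), two of the points
  \(jN(\alpha_1, \dots, \alpha_k)\), \(j = 1, 2, \dots\), are
  \(\eta\)-close modulo \(\Z^k\); take their difference.)

\item[Proper separation.] If \(X \subseteq \R^d\) is nonempty and
  \(0 \notin \conv X\), then some linear function is nonnegative on
  \(X\) and positive at some point of \(X\)
  \citep[Theorem~11.3]{Rockafellar}.

\item[Weyl's theorem on cones.] A finitely generated cone is the
  solution set of finitely many homogeneous linear inequalities
  \citep[Corollary~7.1a]{Schrijver86}.
\end{description}

The first two show that a group approximates the far part of a ray with
errors that can be averaged to zero.

\begin{lem}[Approximation]
  \label{lem:approximation}
  Let \(G\) be a subgroup of \(\R^d\), let \(u \in \lin G\), and let
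  \(\varepsilon, T > 0\). Then \(0\) lies in the convex hull of
  \[
    X \coloneqq
    \set{a - tu \mid a \in G,\ t \geq T,\ \norm{a - tu} < \varepsilon}.
  \]
\end{lem}

\begin{proof}
Write \(u\) as a linear combination of elements of \(G\) and apply
Dirichlet's theorem to the coefficients. This gives vectors \(a' - su\)
with \(a' \in G\) that are arbitrarily short and have \(s\) arbitrarily
large. In particular, \(X \neq \emptyset\).

If \(0 \notin \conv X\), there are a linear function \(f\), nonnegative
on \(X\), and a point \(x = a - tu\) of \(X\) with \(f(x) > 0\). Take
\(a' - su\) as above with \(s \geq t + T\), and put
\[
  y \coloneqq (a' - su) - x = (a' - a) - (s - t)u.
\]
If \(a' - su\) is short enough, then \(\norm{y} < \varepsilon\) and
\(f(y) < 0\). The first inequality gives \(y \in X\), which contradicts
the second.
\end{proof}

\section{Projection}
\label{sec:projection}

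We next show that if a group element can be moved into an open convex
set \(C\) along a recession direction, then it can even be moved into
the convex hull of the group elements in \(C\).

\begin{lem}[Projection]
  \label{lem:projection}
  Let \(G\) be a subgroup of \(\R^d\) and \(C \subseteq \R^d\) an open
  convex set. Let \(u \in \lin G\) satisfy \(C + tu \subseteq C\) for
  all \(t \geq 0\). Then for every \(g \in G \cap (C + \R u)\) there is
  a \(\tau > 0\) with \(g + \tau u \in \conv(G \cap C)\).
\end{lem}

\begin{proof}
Choose \(T > 0\) with \(g + Tu \in C\), and \(\varepsilon > 0\) such
that \(C\) contains the \(\varepsilon\)-ball around \(g + Tu\). Then
\(C\) contains the \(\varepsilon\)-ball around \(g + tu\) for every
\(t \geq T\). Lemma~\ref{lem:approximation} gives a convex combination
\(\sum_i \lambda_i (a_i - t_i u) = 0\) with \(a_i \in G\),
\(t_i \geq T\) and \(\norm{a_i - t_i u} < \varepsilon\). Thus every
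\(g + a_i\) lies in \(G \cap C\), and
\(\sum_i \lambda_i (g + a_i) = g + \tau u\) for
\(\tau \coloneqq \sum_i \lambda_i t_i > 0\).
\end{proof}

\section{The CG closure of a compact convex set}
\label{sec:closure}

Our goal is the following result.

\begin{thm}[\citealp{DDV}]
  \label{thm:main}
  For every compact convex set \(K \subseteq \R^n\), finitely many CG
  cuts of \(K\) define \(K'\), and \(K'\) is a rational polytope.
\end{thm}

We carry out the induction for a more general statement, whose
hypotheses are preserved by projection.

\begin{lem}[Finiteness]
  \label{lem:cone}
  Let \(G\) be a countable subgroup of \(\R^d\) and
  \(C \subseteq \R^d\) an open convex set containing \(0\). Then
  \(Q \coloneqq \cone(G \cap C)\) is finitely generated.
\end{lem}

\begin{proof}
We use induction on \(d\), the case \(d = 0\) being trivial. Suppose
that \(Q\) is not finitely generated. Enumerate \(G \cap C\) as
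\(g_1, g_2, \dots\), and for each \(j\) choose \(z_j \in G \cap C\)
outside \(\cone\set{g_1, \dots, g_j}\). Every finite subset of \(Q\)
lies in \(\cone\set{g_1, \dots, g_j}\) for all large \(j\). Hence
\begin{equation}
  \label{eq:escape}
  \text{no finitely generated cone } R \subseteq Q
  \text{ contains } z_j \text{ for infinitely many } j.
\end{equation}
Subsequences inherit this property, so we may assume that one of the
following two cases holds.

\medskip\noindent
\emph{Case 1: the sequence \((z_j)\) converges.}
As \(C\) is a neighbourhood of \(0\), after dropping finitely many terms
all differences \(z_i - z_j\) lie in \(G \cap C\). Choose among them a
basis \(B\) of their linear span. The elements of \(-B\) are differences
too, so \(R \coloneqq \cone(\set{z_1} \cup B \cup -B)\) lies in \(Q\).
It contains \(z_1 + \lin B\), and hence every \(z_j\), contradicting
\eqref{eq:escape}.

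\medskip\noindent
\emph{Case 2: \(\norm{z_j} \to \infty\) and \(z_j / \norm{z_j}\)
converges to a unit vector \(u\).}
Then \(u \in \lin G\), and \(C + tu \subseteq C\) for all \(t \geq 0\).
Indeed, let \(x \in C\) and \(\theta_j \coloneqq t / \norm{z_j}\). The
points \(x_j \coloneqq (x + tu - \theta_j z_j)/(1 - \theta_j)\) tend to
\(x\), so for large \(j\) they lie in \(C\), and so does
\(x + tu = (1 - \theta_j) x_j + \theta_j z_j\).

Let \(p\) be the orthogonal projection onto
\(u^{\perp} \cong \R^{d-1}\). Lemma~\ref{lem:projection} gives
\(p(G) \cap p(C) \subseteq p(Q)\) and, with \(g = 0\), also
\(u \in Q\). Since \(p(G \cap C) \subseteq p(G) \cap p(C)\), we obtain
\[
  p(Q) = \cone\bigl(p(G) \cap p(C)\bigr).
\]
In \(u^{\perp}\), the group \(p(G)\) is countable, and \(p(C)\) is open,
convex and contains \(0\). By induction, \(p(Q)\) has a finite set of
generators. Choose a preimage in \(Q\) for each of them, and let
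\(R \subseteq Q\) be the cone generated by these preimages and \(u\).
Then \(p(R) = p(Q)\), so every \(z_j\) lies in \(R + \R u\).

Write \(R = \set{z \mid f_1(z) \geq 0, \dots, f_m(z) \geq 0}\) with
linear functions \(f_i\). As \(u \in R\), each \(f_i(u)\) is
nonnegative. If \(f_i(u) = 0\), then \(f_i\) is nonnegative on
\(R + \R u\), so \(f_i(z_j) \geq 0\) for all \(j\). If \(f_i(u) > 0\),
then \(f_i(z_j) > 0\) for large \(j\), because
\(z_j / \norm{z_j} \to u\). Thus \(z_j \in R\) for all large \(j\),
again contradicting \eqref{eq:escape}.
\end{proof}

It remains to apply the lemma to the set of cuts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set
\[
  C_K \coloneqq
  \set{(c,b) \in \R^n \times \R \mid cx < b + 1 \text{ for all } x \in K}
\]
is convex and contains \(0\), and it is open because \(K\) is compact.
The CG cuts of \(K\) are exactly the inequalities \(cx \leq b\) with
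\((c,b) \in \Z^{n+1} \cap C_K\). Indeed, if \(cx \leq \delta\) on \(K\),
then \(cx < \floor{\delta} + 1\) on \(K\). Conversely, if
\((c,b) \in \Z^{n+1} \cap C_K\), then
\(\delta \coloneqq \max(\set{b} \cup \set{cx \mid x \in K})\) satisfies
\(\floor{\delta} = b\), and \(cx \leq \delta\) on \(K\).

By Lemma~\ref{lem:cone} with \(G = \Z^{n+1}\), there are finitely many
CG cuts of which every CG cut is a nonnegative combination. These cuts
define \(K'\), which is therefore a rational polyhedron. It is bounded,
as there is a CG cut for each of the vectors
\(c = \pm e_1, \dots, \pm e_n\).
\end{proof}

\begin{rem}
  \label{rem:faces}
  Although the proof does not use faces, one can see where they went.
  Let \(\pi x \leq \pi_0\) be valid for \(K\), let
  \(F \coloneqq \set{x \in K \mid \pi x = \pi_0}\), and put
  \(u \coloneqq (\pi, \pi_0)\). Then \(u\) is a recession direction of
  \(C_K\), and compactness gives \(C_K + \R u = C_F\). So
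  Lemma~\ref{lem:projection} says that a CG cut of \(F\), plus a
  positive multiple of \(\pi x \leq \pi_0\), is a convex combination of
  CG cuts of \(K\). This is the homogeneity lemma of \citet{BP}.
\end{rem}

\end{document}
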